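\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Counting equilibria of random non-gradient ODEs on a sphere by comparison with a linear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fyodorov's formula, which expresses the mean number of equilibria of a Gaussian non-gradient flow on a sphere through the density of real eigenvalues of the elliptic ensemble. The linear flow generated by an elliptic matrix is itself an instance of the model, and its equilibria are the real unit eigenvectors of that matrix. The Kac--Rice densities of the given flow and of the linear one differ by an explicit Gaussian factor, and the formula follows. No determinant is evaluated and no result of random matrix theory is used. The argument covers every dimension, includes the gradient case, and applies also to equilibria with a given number of unstable directions.
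\end{abstract}

\section{Introduction}

When the couplings in a large system of differential equations are not known in detail, it is common, following May \cite{May}, to draw them at random. A first question about such a system is how many equilibria it has. In several Gaussian models the mean number is exponentially large in the dimension $N$ until a control parameter reaches a threshold, beyond which it stays bounded. This is known as topology trivialization \cite{FLD,FK}.

For the non-relaxational spherical model of Cugliandolo, Kurchan, Le Doussal and Peliti \cite{CKDP}, the transition was established by Fyodorov \cite{F16}. He deduced it from an exact formula, the main theorem of \cite{F16}, which gives the mean number of equilibria as an integral against the density of real eigenvalues of an $N\times N$ elliptic random matrix. His proof has two stages. First, the joint law of the field and of its full Jacobian is found by Fourier transform, and the Kac--Rice integral is reduced to the mean modulus of the characteristic polynomial of an elliptic matrix of size $N-1$. Second, a random matrix identity converts this mean into the eigenvalue density at size $N$. That identity is imported. It was proved for independent entries by Edelman, Kostlan and Shub \cite{EKS}, using a partial Schur decomposition, and was extended to elliptic matrices by Fyodorov and Khoruzhenko \cite{FK}. The symmetric case has a separate proof \cite{F04}. The counts by index due to Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC} for gradient flows, and to Garcia \cite{Garcia} for the present model, are also organized in these two stages.

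The proof below shortens the first stage to two differentiations and does without the second. It rests on the fact that the eigenvalue density is itself a mean count of equilibria, for a linear field in the same class of models. One lemma therefore describes both sides of the formula, and the determinant enters them as a common factor.

Counting eigenvectors by the Kac--Rice formula is not a new idea. Nicolaescu \cite{Nic} applied the formula to a random quadratic form on the sphere to compute Mehta's integral. Fyodorov \cite{F25} developed a Kac--Rice approach to eigenpairs of non-Hermitian matrices, and used it on the real sphere to rederive the density of real eigenvalues of the real Ginibre ensemble. These are the closest precedents known to us. We also take from \cite{F16} the device of treating the Lagrange multiplier as an extra unknown. Our contribution is the direct comparison of the nonlinear model with the linear one.

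The system in question is
\begin{equation}\label{ode}
\dot{\bx}=-\Lambda(\bx)\,\bx+\bh+\bff(\bx),\qquad \bx\in\R^N,\quad |\bx|^2=N,
\end{equation}
where the multiplier $\Lambda(\bx)=\bx\cdot(\bh+\bff(\bx))/N$ makes the right-hand side tangent to the sphere. Thus $\bx$ is an equilibrium exactly when $\bh+\bff(\bx)$ is a real multiple of $\bx$.

\section{Model definition and main results}

The coupling $\bff$ is a centred Gaussian field with covariance
\begin{equation}\label{cov}
\E\{f_k(\bx)f_p(\bx')\}=\delta_{kp}\,\Phi_1\Big(\frac{\bx\cdot\bx'}{N}\Big)+\frac{x_px'_k}{N}\,\Phi_2\Big(\frac{\bx\cdot\bx'}{N}\Big),
\end{equation}
where
\begin{equation}\label{ineq}
0<\Phi_1(1)\le\Phi_1'(1),\qquad -\Phi_1(1)\le\Phi_2(1)\le\Phi_1'(1).
\end{equation}
The only smoothness we need is that $\Phi_1$, $\Phi_2$ and the sample paths of $\bff$ are $C^1$. The magnetic field $\bh$ is independent of $\bff$ and has independent centred Gaussian components of variance $\sigma^2\ge0$. Put
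\begin{equation}\label{par}
\tau=\frac{\Phi_2(1)}{\Phi_1'(1)},\qquad b=\sqrt{\frac{\sigma^2+\Phi_1(1)}{\Phi_1'(1)}},\qquad B=\frac{2}{1+\tau}\,\frac{1-b^2}{b^2+\tau}.
\end{equation}
By \eqref{ineq} we have $b>0$, $|\tau|\le1$ and $b^2+\tau\ge0$. As in \cite[Remark 2.3]{F16}, we leave out the two cases in which $B$ is undefined, so that throughout
\[
-1<\tau\le1,\qquad b^2+\tau>0 .
\]

The elliptic ensemble is the law of the centred real Gaussian $N\times N$ matrix $X_N$ whose entries satisfy
\begin{equation}\label{ell}
\E\{X_{ij}X_{kl}\}=\delta_{ik}\delta_{jl}+\tau\,\delta_{il}\delta_{jk}.
\end{equation}
Let $\rho_N^{(r)}$ be the mean density of its real eigenvalues: the integral of $\rho_N^{(r)}$ over a Borel subset of $\R$ is the mean number of eigenvalues in that set. The existence of this density will come out of the proof.

\begin{theorem}[Fyodorov {\cite[Theorem 2.2]{F16}}]\label{main}
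Let $N\ge1$. For a Borel set $I\subset\R$, let $\cN(I)$ be the number of equilibria of \eqref{ode} with $\Lambda(\bx)/\sqrt{\Phi_1'(1)}\in I$. Then
\begin{equation}\label{formula}
\E\{\cN(I)\}=2\sqrt{N\,\frac{1+\tau}{b^2+\tau}}\;b^{1-N}\int_I e^{-\frac N4B\lambda^2}\rho_N^{(r)}(\lambda\sqrt N)\,d\lambda .
\end{equation}
In particular, $I=\R$ gives the mean total number of equilibria.
\end{theorem}

\begin{remark}
The two sides of \eqref{formula} are linked by the case $\bff(\bx)=X_N\bx/\sqrt N$, $\sigma=0$. There $b=1$ and $B=0$, and the formula says that each real eigenvalue gives two antipodal equilibria. The proof consists in finding how the count changes with $b$ at fixed $\tau$.
\end{remark}

The same comparison sorts the equilibria by stability. Let $\cN_m(I)$ count those equilibria in $\cN(I)$ at which the linearization of \eqref{ode} on the tangent space has exactly $m$ eigenvalues with positive real part. Let $\rho^{(r)}_{N,m}$ be the mean density of those real eigenvalues $t$ of $X_N$ for which exactly $m$ eigenvalues have real part greater than $t$. For $\tau<1$ the next statement is essentially due to Garcia \cite[Section 5]{Garcia}.

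\begin{proposition}\label{index}
For $0\le m\le N-1$, formula \eqref{formula} holds with $\cN_m(I)$ and $\rho^{(r)}_{N,m}$ in place of $\cN(I)$ and $\rho^{(r)}_N$.
\end{proposition}

\subsection{Discussion and open problems}

The only outside result used to prove Theorem \ref{main} is the general Gaussian Kac--Rice formula, which is also the starting point of \cite{F16}. We need neither a change of variables on matrix space nor a joint law of eigenvalues. The probability density of $X_N$ plays no role either, which is why $\tau=1$ requires no separate treatment. The proof also explains the factors in \eqref{formula}. The number $2$ counts antipodal eigenvectors, $b^{1-N}$ comes from the $N-1$ tangential components of the field, and the Gaussian weight with its prefactor comes from the normal component.

The passage from \eqref{formula} to the large-$N$ transition at $b=1$ is carried out in \cite{F16}, and we add nothing to it. Our comparison uses the law of the field and its derivative at a single point, so it gives only mean values. Second moments depend on $\Phi_1$ and $\Phi_2$ on all of $[-1,1]$; for pure $p$-spin fields they are studied by Kivimae \cite{Kiv}. We do not know whether a comparison of this kind can simplify that problem.

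\section{Comparison with a linear field: proof of Theorem \ref{main}}

We use the Kac--Rice formula in the following form.

\begin{theorem}[{\cite[Theorem 2.2]{AAL}}]\label{KR}
Let $U\subset\R^N$ be open and let $Z:U\to\R^N$ be a Gaussian field, not necessarily centred, with almost surely $C^1$ paths. Suppose that each $Z(z)$ has a positive definite covariance matrix, and let $p_{Z(z)}$ be its density. Then for every Borel set $W\subset U$,
\begin{equation}\label{kr}
\E\,\#\{z\in W:Z(z)=0\}=\int_W\E\big\{|\det Z'(z)|\;\big|\;Z(z)=0\big\}\,p_{Z(z)}(0)\,dz,
\end{equation}
and both sides are finite if $W$ is compact.
\end{theorem}

Let $S$ be the unit sphere in $\R^N$ and $|S|$ its area. Since $|\det Z'(z)|\,dz$ does not depend on the coordinates, \eqref{kr} holds, chart by chart, on $S\times\R$. There $dz$ is the product of surface and Lebesgue measure, and $Z'$ is written in an orthonormal tangent basis. For $N=1$ we take $|S|=2$, and empty determinants equal $1$.

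Call $(\bs,t)\in S\times\R$ an \emph{eigenpair} of a map $\bF:S\to\R^N$ if $\bF(\bs)=t\bs$.

\begin{lemma}\label{lem}
Let $\bF:S\to\R^N$ be a centred Gaussian field with $C^1$ paths and covariance
\begin{equation}\label{covF}
\E\{F_i(\bs)F_k(\bs')\}=\delta_{ik}\,a(\bs\cdot\bs')+s_ks_i'\,c(\bs\cdot\bs'),
\end{equation}
where $a$ and $c$ are $C^1$, and $a(1)=b^2$, $a'(1)=1$, $c(1)=\tau$, with $b>0$ and $b^2+\tau>0$. Then the mean number of eigenpairs with $t$ in a Borel set $J$ is $\int_Jn_b(t)\,dt$, where
\begin{equation}\label{nb}
n_b(t)=\frac{b^{1-N}}{\sqrt{b^2+\tau}}\;e^{-\frac{t^2}{2(b^2+\tau)}}\,D(t)
\end{equation}
and the function $D$ depends only on $N$ and $\tau$.
\end{lemma}

\begin{proof}
Eigenpairs are the zeros of $Z(\bs,t)=\bF(\bs)-t\bs$. The covariance \eqref{covF} has the same form in every orthonormal basis $\be_1,\dots,\be_N$, so it is enough to compute the integrand of \eqref{kr} at $\bs=\be_N$.

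The vector $\bF(\be_N)$ has covariance $\mathrm{diag}(b^2,\dots,b^2,b^2+\tau)$. Hence Theorem \ref{KR} applies, and
\begin{equation}\label{dens}
p_{Z(\be_N,t)}(0)=p_{\bF(\be_N)}(t\be_N)=(2\pi)^{-N/2}\,\frac{b^{1-N}}{\sqrt{b^2+\tau}}\;e^{-\frac{t^2}{2(b^2+\tau)}} .
\end{equation}

For $k,l<N$, let $A_{kl}$ be the derivative of $F_k$ at $\be_N$ in the tangent direction $\be_l$. Then
\[
Z'(\be_N,t)=\begin{pmatrix}A-t\one_{N-1}&0\\ *&-1\end{pmatrix},
\qquad\text{so}\qquad |\det Z'(\be_N,t)|=|\det(A-t\one_{N-1})| .
\]
Covariances may be differentiated under the expectation, because Gaussian difference quotients that converge almost surely also converge in $L^2$. Differentiating \eqref{covF} in $\bs'$ at $\be_N$ along $\be_l$ gives
\[
\E\{F_i(\bs)A_{kl}\}=\delta_{ik}\,s_l\,a'(s_N)+\delta_{il}\,s_k\,c(s_N)+\delta_{iN}\,s_ks_l\,c'(s_N).
\]
This vanishes at $\bs=\be_N$ for every $i\le N$. So $A$ is independent of $\bF(\be_N)$, and the conditioning in \eqref{kr} can be dropped. For $i,j<N$, differentiating once more, in $\bs$ at $\be_N$ along $\be_j$, gives
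\[
\E\{A_{ij}A_{kl}\}=\delta_{ik}\delta_{jl}+\tau\,\delta_{il}\delta_{jk}.
\]
So the law of $A$ depends only on $N$ and $\tau$. Now \eqref{kr} and \eqref{dens} yield \eqref{nb} with
\begin{equation}\label{D}
D(t)=(2\pi)^{-N/2}\,|S|\;\E\,|\det(A-t\one_{N-1})| .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply the lemma to two fields.

The first is $\bF(\bs)=(\bh+\bff(\sqrt N\bs))/\sqrt{\Phi_1'(1)}$. It satisfies \eqref{covF} with $a=(\sigma^2+\Phi_1)/\Phi_1'(1)$ and $c=\Phi_2/\Phi_1'(1)$, so its parameters $b,\tau$ are those of \eqref{par}. Its eigenpairs correspond one-to-one to the equilibria of \eqref{ode}, through $\bx=\sqrt N\bs$ and $t=\sqrt N\Lambda(\bx)/\sqrt{\Phi_1'(1)}$. Therefore
\begin{equation}\label{first}
\E\{\cN(I)\}=\sqrt N\int_In_b(\lambda\sqrt N)\,d\lambda .
\end{equation}

The second is $\bF(\bs)=X_N\bs$. By \eqref{ell} it satisfies \eqref{covF} with $a(u)=u$ and $c(u)=\tau$, so it has the same $\tau$ and has $b=1$. Its eigenpairs are the real eigenvalues of $X_N$ together with their real unit eigenvectors. The eigenvalues are almost surely simple. Indeed, $X_N$ has the law of $\frac12\sqrt{1+\tau}\,(G+G^T)+\frac12\sqrt{1-\tau}\,(G-G^T)$, where $G$ has independent standard Gaussian entries, and the discriminant of this matrix is a polynomial in $G$ that is nonzero at $G=\mathrm{diag}(1,\dots,N)$. Each real eigenvalue thus has exactly two unit eigenvectors, so $\rho_N^{(r)}$ exists and
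\begin{equation}\label{second}
n_1(t)=2\rho_N^{(r)}(t).
\end{equation}

The function $D$ in \eqref{nb} is the same for both fields. Since $\frac1{b^2+\tau}-\frac1{1+\tau}=\frac B2$, it follows that
\begin{equation}\label{ratio}
n_b(t)=\sqrt{\frac{1+\tau}{b^2+\tau}}\;b^{1-N}e^{-Bt^2/4}\,n_1(t).
\end{equation}
Substituting \eqref{ratio} and \eqref{second} into \eqref{first} gives \eqref{formula}.
\end{proof}

\begin{remark}
The determinant identity on which the earlier proof rests is now a by-product. As $A$ has the law of $X_{N-1}$ and $|S|=2\pi^{N/2}/\Gamma(N/2)$, equations \eqref{nb}, \eqref{D} and \eqref{second} give, for all $-1<\tau\le1$,
\[
\E\,|\det(X_{N-1}-t\one_{N-1})|=2^{N/2}\,\Gamma(N/2)\sqrt{1+\tau}\;e^{\frac{t^2}{2(1+\tau)}}\rho_N^{(r)}(t).
\]
\end{remark}

\section{Counting by stability: proof of Proposition \ref{index}}

This section is not needed for Theorem \ref{main}. It uses the weighted form of \eqref{kr}. Under the hypotheses of Theorem \ref{KR}, almost surely $\det Z'\ne0$ at every zero of $Z$ \cite[Proposition 2.1]{AAL}. Hence \cite[Theorem 6.4]{AW} applies: if $Y$ is a continuous matrix-valued field, jointly Gaussian with $Z$, then
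\begin{equation}\label{wkr}
\E\sum_{z\in W,\;Z(z)=0}g(Y(z))=\int_W\E\big\{g(Y(z))\,|\det Z'(z)|\;\big|\;Z(z)=0\big\}\,p_{Z(z)}(0)\,dz
\end{equation}
for compact $W$ and bounded continuous $g$. For such $W$ each side is the integral of $g$ against a finite measure, so \eqref{wkr} extends to bounded Borel $g\ge0$. For such $g$ each side is a Radon measure in $W$, so it extends to all Borel $W$.

\begin{proof}[Proof of Proposition \ref{index}]
Take $Y(\bs,t)=A(\bs)-t\one_{N-1}$, where $A(\bs)$ is the matrix from the proof of Lemma \ref{lem}, written in a local smooth orthonormal tangent frame. Let $g(Y)$ be $1$ if $Y$ has exactly $m$ eigenvalues with positive real part, and $0$ otherwise. This value does not depend on the frame. With \eqref{wkr} in place of \eqref{kr}, the proof of the lemma gives \eqref{nb} for the eigenpairs with $g(Y)=1$. The only change is a factor $g(A-t\one_{N-1})$ inside the expectation in \eqref{D}. The new $D$ depends only on $N$, $\tau$ and $m$, so \eqref{ratio} still holds.

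For the first field, \eqref{ode} reads $\dot\bs=\sqrt{\Phi_1'(1)/N}\,\big(\bF(\bs)-(\bs\cdot\bF(\bs))\,\bs\big)$. Its linearization at an equilibrium is a positive multiple of $Y$, so \eqref{first} holds for $\cN_m(I)$. For the second field, let $(\bs,t)$ be an eigenpair. In an orthonormal basis ending with $\bs$, the matrix $X_N$ is block triangular with diagonal blocks $A(\bs)$ and $t$. Thus $g(Y)=1$ exactly when $m$ eigenvalues of $X_N$ have real part greater than $t$, and \eqref{second} holds for $\rho^{(r)}_{N,m}$. The three equations combine as before.
\end{proof}

\end{document}
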